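\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A nonlocal Evans--Krylov theorem without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\mathcal G}
\newcommand{\LI}{\mathcal L}
\newcommand{\Mp}{\mathrm{M}^+}
\newcommand{\Mm}{\mathrm{M}^-}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
We prove interior $C^{\sigma+\alpha}$ estimates for the integro-differential Isaacs equations obtained by nesting finitely many concave and convex operators. The linear operators are only required to have symbols comparable to $|\xi|^\sigma$. The exponent $\alpha$ does not depend on the depth of the nesting, and the estimates are uniform as $\sigma\to2$. For $\sigma>1$, every other way of combining concave and convex operators by minima and maxima admits solutions that are not classical.
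\end{abstract}

\section{Introduction}

The theorem of Evans \cite{E} and Krylov \cite{K} says that solutions of a concave uniformly elliptic equation $F(D^2u)=0$ are $C^{2,\alpha}$ in the interior. Caffarelli and Silvestre \cite{CS3} obtained the corresponding $C^{\sigma+\alpha}$ estimate for concave integro-differential equations of order $\sigma$ with smooth kernels. Concave equations describe problems with one controller, while games lead to equations containing both minima and maxima. In this paper we determine exactly which combinations of concave and convex operators by minima and maxima still satisfy the estimate. The kernels need be neither smooth nor pointwise comparable to that of the fractional Laplacian.

Let $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and $0<\sigma_0\le\sigma<2$. We consider the operators
\[ Lu(x)=\int_{\R^n}\delta u(x,y)\dd\nu(y), \]
where $\nu$ is an even nonnegative measure on $\R^n\setminus\{0\}$. We write $L\in\G$ if
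\begin{equation}\label{e:symbol}
\lambda|\xi|^\sigma\le m(\xi):=2\int(1-\cos y\cdot\xi)\dd\nu(y)\le\Lambda|\xi|^\sigma .
\end{equation}
The measure may be singular, or even purely atomic. We write $L\in\LI_k$ if $\nu$ has a density $K$ with
\[ (2-\sigma)\lambda\le|y|^{n+\sigma}K(y)\le(2-\sigma)\Lambda,\qquad |D^jK(y)|\le\Lambda|y|^{-n-\sigma-j}\quad(1\le j\le k). \]
Up to a change of the constants, $\LI_2\subset\LI_1\subset\LI_0\subset\G$. The class used in \cite{CS3} is $\LI_2$.

A \emph{concave block} is an operator $\inf_a(L_au+c_a(x))$, and a \emph{convex block} is an operator $\sup_a(L_au+c_a(x))$. The index sets are arbitrary, and we only ask that the value at $u=0$ be finite. We call the $c_a$ the coefficients. A block is \emph{nested of depth $1$}. If $J$ is nested of depth $N-1$, then the minimum of $J$ and a concave block is \emph{nested of depth $N$}, and so is the maximum of $J$ and a convex block. The typical equation is therefore
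\begin{equation}\label{e:main}
Iu:=\min\big(I_1u,\max\big(I_2u,\min(I_3u,\dots)\big)\big)=0,
\end{equation}
with $I_1,I_3,\dots$ concave and $I_2,I_4,\dots$ convex. Viscosity solutions are defined as in \cite{CS1}. The spaces $C^{\sigma+\alpha}$ carry the H\"older--Zygmund norm, so they are the usual H\"older spaces when $\sigma+\alpha$ is not an integer.

\begin{thm}\label{t:main}
There is $\bar\alpha>0$, depending only on $n,\lambda,\Lambda,\sigma_0$, with the following property. Let $0<\alpha\le\bar\alpha$, and let $I$ be nested of depth $N$, with every $L_a\in\G$ and every $[c_a]_{C^\alpha(B_1)}\le C_0$. If $u\in C^\alpha(\R^n)$ is a viscosity solution of $Iu=0$ in $B_1$, then $u\in C^{\sigma+\alpha}(B_{1/2})$ and
\begin{equation}\label{e:estimate}
\norm{u}_{C^{\sigma+\alpha}(B_{1/2})}\le C\big(\norm u_{C^\alpha(\R^n)}+C_0\big),
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,\sigma_0,\alpha,N$. If every $L_a$ is in $\LI_1$, it suffices that $u$ be bounded, and \eqref{e:estimate} holds with $\norm u_{L^\infty(\R^n)}$ on the right.
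\end{thm}

The theorem of \cite{CS3} is the case $N=1$, $c_a=0$, $L_a\in\LI_2$.

The nested structure cannot be weakened. By a \emph{formula} we mean a finite expression in $\min$ and $\max$ of variables $X_i$, which stand for arbitrary convex blocks, and $Y_j$, which stand for arbitrary concave blocks. Variables may be repeated. A formula is nested if, as a function, it equals a nested expression whose convex blocks are maxima of $X$'s and whose concave blocks are minima of $Y$'s.

\begin{thm}\label{t:sharp}
Let $n\ge1$ and $1<\sigma<2$. For suitable $\lambda$ and $\Lambda$ the following holds.
\begin{enumerate}
\item[(a)] In any formula that is not nested, one can substitute blocks with kernels in $\LI_2$ and constant coefficients so that the resulting equation has a bounded Lipschitz viscosity solution in $B_1$ that is not in $C^\sigma(B_{1/2})$. This applies in particular to the minimum of two convex operators.
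\item[(b)] For no $\alpha\in(0,1)$ does \eqref{e:estimate} hold with $C$ independent of $N$, even if each block consists of a single operator of $\LI_2$.
\end{enumerate}
\end{thm}

The restriction $\sigma>1$ is necessary, because of the $C^{1,\alpha}$ estimate of \cite{CS1}.

For concave equations, Jin and Xiong \cite{JX} proved Schauder estimates. Serra \cite{S} proved \eqref{e:estimate} in the class $\LI_0$, and showed that the $C^\alpha(\R^n)$ norm cannot be replaced there by the $L^\infty$ norm. See also \cite{DZ} for parabolic equations, \cite{RTW} for semiconvexity, and the book \cite{FR}, which also contains the linear theory in $\G$. For second order equations, classical regularity fails in general \cite{NV}. Estimates are known for some nonconcave operators \cite{CY,CC,Co}. The closest result to ours is that of Cabr\'e and Caffarelli \cite{CC}, which treats the minimum of a concave and a convex operator, that is, depth two. We know of no earlier nonlocal version of it, even for three smooth kernels. The second order arguments use the Aleksandrov--Bakelman--Pucci estimate, whose integral form is false in $\LI_0$ \cite{JXu}.

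Several ideas are borrowed. The subsolution property of $Lu$ and the regularization of kernels near the origin come from \cite{CS3}. The use of the positive part of the convex block as a subsolution comes from \cite{CC}. The search for a scale at which a bounded subsolution is nearly constant follows \cite{CY}, and the reduction to almost global solutions follows \cite{S}. No Harnack inequality is used in the proof of \eqref{e:estimate}.

\section{Linear operators with an elliptic symbol}

Here we collect the linear estimates that we need. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\sigma_0$. Unless we say otherwise, $C$ and $c$ are universal, while $C_\alpha$ may also depend on $\alpha$. We assume $\sigma_0\le1$ and put $\gamma=\sigma_0/4$. Until Section \ref{s:examples}, the exponents $\alpha,\beta$ lie in $(0,\gamma^2/3]$.

We write $\br x=1+|x|$ and $\omega(x)=(1+|x|^2)^{\gamma/2}$. The H\"older seminorm on $\Omega$ is $[\,\cdot\,]_{\alpha;\Omega}$, and we omit $\Omega=\R^n$. We fix an even function $0\le\zeta\in C_c^\infty(B_4)$ with integral one, positive on $\overline B_3$, and put $\zeta_r=r^{-n}\zeta(\cdot/r)$. The extremal operators of $\G$ are denoted by $\Mp$ and $\Mm$.

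The class $\G$ is invariant under scaling. For $r>0$ and $|e|=1$ its measures satisfy
\begin{gather}
\int\min(1,|y|^2/r^2)\dd\nu\le Cr^{-\sigma},\label{e:upper}\\
\int_{B_r}(y\cdot e)^2\dd\nu\ge cr^{2-\sigma}.\label{e:lower}
\end{gather}
For \eqref{e:upper}, average \eqref{e:symbol} over $|\xi|\le1/r$. For \eqref{e:lower}, use $m(\xi)\le\int_{B_r}(y\cdot\xi)^2\dd\nu+Cr^{-\sigma}$ with $\xi$ a large multiple of $e/r$. By \eqref{e:upper}, $\int_{|y|>1}|y|^{3\gamma}\dd\nu\le C$ and $|L\omega|+|L(\omega^2)|\le C$. Moreover,
\begin{equation}\label{e:tail}
[Lw]_{\alpha;\Omega}\le Cd^{-\sigma}[w]_\alpha\quad\text{if $w=0$ within distance $d$ of $\Omega$.}
\end{equation}

Let $\Delta_j$, $j\in\mathbb Z$, be the Littlewood--Paley projections to $2^{j-1}\le|\xi|\le2^{j+1}$. We set
\[ Z_\alpha(u)=\sup_j2^{j(\sigma+\alpha)}\norm{\Delta_ju}_\infty,\qquad \norm u_{C^{\sigma+\alpha}(\R^n)}=\norm u_\infty+Z_\alpha(u). \]
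The norm on a ball is the infimum of the norms of all extensions. We call $u$ \emph{regular} if $u\in C^{\sigma+\alpha}(\R^n)$ for some $\alpha>0$.

Given $d\in(0,1)$, we approximate $L$ by an operator with a finite measure, of mass at most $Cd^{-\sigma}$:
\[ L^\sharp u(x)=\int_{|y|\ge d}\delta u(x,y)\dd\nu+\int_{|y|<d}\frac{|y|^2}{d^2}\,\delta u\Big(x,\frac{d\,y}{|y|}\Big)\dd\nu . \]

\begin{lemma}\label{l:LP}
Let $u$ be regular with $Z_\alpha(u)\le1$, and let $\nu$ satisfy \eqref{e:upper}. Then $[Lu]_\alpha\le C_\alpha$, $|L^\sharp u-Lu|\le C_\alpha d^\alpha$, and
\begin{equation}\label{e:mollified}
|\zeta_r*Lu(x)-\zeta_r*Lu(z)|\le Cr^\alpha\br{(x-z)/r}^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We have $Lu=\sum_jL\Delta_ju$. By Bernstein's inequality and \eqref{e:upper},
\begin{equation}\label{e:pieces}
\norm{D^lL\Delta_ju}_\infty\le C2^{j(l-\alpha)},\qquad l=0,1.
\end{equation}
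Summing gives the first bound. If $2^j\le1/d$, Taylor's formula gives $|(L^\sharp-L)\Delta_ju|\le Cd^{3-\sigma}2^{j(3-\sigma-\alpha)}$. If $2^j>1/d$, both $L\Delta_ju$ and $L^\sharp\Delta_ju$ are bounded by $C2^{-j\alpha}$. This gives the second bound. In \eqref{e:mollified} we may take $r=1$. The terms with $j\ge0$ then contribute $C2^{-j}$, because $\zeta$ is smooth. Those with $j<0$ contribute $C2^{j(\gamma-\alpha)}|x-z|^\gamma$.
\end{proof}

The next lemma says that $u$ is flat if it almost solves one linear equation in the $L^1$ sense.

\begin{lemma}\label{l:linear}
Let $u$ be regular, $L,L'\in\G$, and $g=L'u+c'$ with $c'$ constant. Assume that $\int_{B_1(x)}|g|\le A\br x^\gamma$ for all $x$. If $\psi\in C_c^\infty$ has integral zero, then for $T\ge1$
\[ |\Delta_0u(0)|+|\psi*Lu(0)|\le C_\psi\Big(\int_{B_T}|g|+AT^{-\gamma}\Big). \]
The constant is uniform on bounded families of functions $\psi$.
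\end{lemma}

\begin{proof}
Write $\norm f_{(s)}=\int|f|\br x^s\dd x$. Let $m'$ be the symbol of $L'$, and let $p_t$ be the probability measure with Fourier transform $e^{-tm'}$. Then
\[ \int|x|^{3\gamma}\dd p_t=c\int(1-e^{-tm'(\xi)})|\xi|^{-n-3\gamma}\dd\xi\le C(1+t). \]
Suppose that $\norm f_{(3\gamma)}\le1$ and that $\hat f$ is supported in $1/2\le|\xi|\le2$. Then $\norm{p_t*f}_{(3\gamma)}\le C(1+t)$ and $\norm{p_t*f}_\infty\le Ce^{-ct}$. Splitting the integral at a radius $e^{c_1t}$, with $c_1$ small, we find $\norm{p_t*f}_{(2\gamma)}\le Ce^{-ct}$ with a smaller $c$. Hence $(L')^{-1}f=-\int_0^\infty p_t*f\dd t$ satisfies $\norm{(L')^{-1}f}_{(2\gamma)}\le C$.

Apply this to $L\Delta_j\psi$, rescaled to frequency one. The Schwartz seminorms of the rescaled $\Delta_j\psi$ are $O(2^{-|j|})$, because $\hat\psi(0)=0$. By \eqref{e:upper}, $\norm{Lf}_{(3\gamma)}$ is bounded by Schwartz seminorms of $f$. Scaling back costs a factor of at most $2^{2\gamma|j|}$. Thus $k=\sum_j(L')^{-1}L\Delta_j\psi$ satisfies $\norm k_{(2\gamma)}\le C_\psi$, and the same holds for its derivatives up to order $n$. By the Sobolev inequality on the unit cubes $Q$ of a grid, $\sum_Q\sup_Q|k|\br x^{2\gamma}\le C_\psi$.

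Since $\int k=0$, we have $\psi*Lu=k*g$. The estimate follows by splitting this convolution at $|x|=T$. For $\Delta_0u$, take for $k$ the image of the kernel of $\Delta_0$ under $(L')^{-1}$.
\end{proof}

\section{Small supersolutions are small on a dense set}

The following barrier argument takes the place of the weak Harnack inequality. We apply it to sums of a regular function and a multiple of $\omega$ or $\omega^2$, so all operators are evaluated pointwise.

\begin{lemma}\label{l:hopf}
For each $s\in(0,1/2)$ there is $\tau>0$ with the following property. Suppose that $f\ge0$ in $\R^n$, that $\inf_{B_1}f\le\tau$, and that $\Mm f\le\tau$ in $B_{3/s}\cap\{f<s\}$. Then every ball $B_s(z)$ with $|z|\le1/s$ contains a point where $f<s$.
\end{lemma}

\begin{proof}
For $\varphi=e^{-k|x|^2}$ we have $\delta\varphi(x,y)=2\varphi(x)(e^{-k|y|^2}\cosh(2kx\cdot y)-1)$. By \eqref{e:upper} and \eqref{e:lower} with $r=k^{-1/2}$,
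\[ \Mm\varphi\ge k^{\sigma/2}(ck|x|^2-C)\varphi. \]
Choose $k$ so that $\Mm\varphi\ge\varphi$ outside $B_s$. Suppose that $f\ge s$ in $B_s(z)$, and let $b=s(\varphi(\cdot-z)-e^{-4k/s^2})$. At a negative minimum $x$ of $f-b$ we would have $f(x)<s$, $s\le|x-z|<2/s$, and $\Mm f(x)\ge se^{-4k/s^2}$. This is impossible for small $\tau$, so $f\ge b$. But $b$ has a positive lower bound on $B_1$ that does not depend on $\tau$, a contradiction.
\end{proof}

As a first consequence we get a H\"older estimate that does not depend on the depth.

\begin{lemma}\label{l:holder}
Let $u$ be regular, with $|u|\le1$, and let $I$ be nested. If $Iu$ and all the coefficients have oscillation at most $1$ in $B_1$, then $[u]_{\gamma;B_{1/2}}\le C$.
\end{lemma}

\begin{proof}
Let $S$ be the maximum of $d^\gamma|u(x')-u(x)|/|x'-x|^\gamma$ over $x,x'\in B_1$, where $d=1-\max(|x|,|x'|)$. Suppose that $S\to\infty$ along a sequence of functions, operators and orders. At the maximum write $x'=x+re$ with $|e|=1$, and $D=u(x')-u(x)>0$. Then $S=T^\gamma D$ with $T=d/r$, so $T\to\infty$.

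The function $U=(u(x+r\,\cdot)-u(x))/D$ satisfies $[U]_{\gamma;B_t}\le(1-t/T)^{-\gamma}$ for $t<T$, and $|U|\le T^\gamma$. Hence $|U(y)|\le C|y|^\gamma$. The difference $W=U(\cdot+e)-U$ satisfies $W(0)=1$ and, by the equation,
\[ \Mp W\ge-2r^\sigma/D\ge-T^{\gamma-\sigma}\quad\text{in }B_{T-1}. \]
We can therefore choose $t\to0$ so that $f=1-W+t\omega^2\ge0$ in $\R^n$. Lemma \ref{l:hopf} gives points tending to $e$ at which $f\to0$. Thus $W(e)\to1$ and $U(2e)\to2$. This contradicts $\limsup U(2e)\le2^\gamma$.
\end{proof}

\section{Reduction to an estimate at one point}

Let $\theta=2^{-14}$. We say that $P(N,\alpha)$ holds if there is $\eps>0$, depending only on $N$, $\alpha$ and the universal parameters, such that
\[ Z_\alpha(u)\le1\ \text{ and }\ |Iu|\le\eps\text{ in }B_{1/\eps}\quad\Longrightarrow\quad|\Delta_0u(0)|\le\theta \]
for all regular $u$ and all nested $I$ of depth at most $N$ with constant coefficients. In this section we show that this property gives the a priori estimate.

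\begin{prop}\label{p:apriori}
If $P(N,\alpha)$ holds, then \eqref{e:estimate} holds for solutions that belong to $C^{\sigma+\alpha}(\R^n)$.
\end{prop}

\begin{proof}
Here $C$ may depend on $N$ and $\alpha$. Assume that $\norm u_{C^\alpha(\R^n)}+C_0\le1$. For $j\ge0$ we have
\begin{equation}\label{e:comm}
\norm{\Delta_j(\eta U)-\eta\Delta_jU}_\infty\le C2^{-j(\sigma+\alpha+1)}\norm\eta_{C^4}\norm U_{C^{\sigma+\alpha}(\R^n)} .
\end{equation}
To see this, expand $\eta$ to third order in the convolution. Multiplying the kernel of $\Delta_j$ by a monomial does not enlarge its spectrum, and the remainder contributes $C2^{-4j}\norm\eta_{C^4}\norm U_\infty$.

Let $r_k=1-2^{-k-1}$. Take cutoffs $\eta_k$ equal to $1$ on $B_{r_k}$ and supported in $B_{(r_k+r_{k+1})/2}$, with $|D^l\eta_k|\le C2^{lk}$ for $l\le4$. Put $u_k=\eta_ku$ and $Z_k=Z_\alpha(u_k)$. Within distance $2^{-k-4}$ of $\supp\eta_k$, the function $u_{k+1}$ solves a nested equation with coefficients $c_a+L_a(u-u_{k+1})$. By \eqref{e:tail}, their $C^\alpha$ seminorms are at most $C2^{3k}$.

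Let $x\in\supp\eta_k$ and $2^{-j}\le\eps2^{-k-4}$. Freeze the coefficients at $x$, and apply $P(N,\alpha)$ to $2^{j(\sigma+\alpha)}u_{k+1}(x+2^{-j}\,\cdot)/(Z_{k+1}+C2^{3k})$. We get
\[ 2^{j(\sigma+\alpha)}|\Delta_ju_{k+1}(x)|\le\theta Z_{k+1}+C2^{3k}. \]
Since $u_k=\eta_ku_{k+1}$, \eqref{e:comm} gives $2^{j(\sigma+\alpha)}\norm{\Delta_ju_k}_\infty\le2\theta Z_{k+1}+C2^{3k}$ when $2^j\ge C2^{4k}$. For the remaining $j$ we use $|u_k|\le1$. Thus
\[ Z_k\le2^{-13}Z_{k+1}+C2^{12k}. \]
Also $Z_k\le C2^{4k}\norm u_{C^{\sigma+\alpha}(\R^n)}$ by \eqref{e:comm}, so iteration gives $Z_0\le C$.
\end{proof}

\section{An approximation procedure}

We now build classical solutions close to a given function. As in \cite{CS3}, we first make all the measures agree near the origin. Let $\nu_0$ be the measure of $-\lambda(-\Delta)^{\sigma/2}$, and let $\nu^t$ equal $\nu_0$ in $B_t$ and $\nu$ outside $B_t$. These measures lie in a class $\G'\supset\G$ of the form \eqref{e:symbol} with universal constants. The upper bound follows from \eqref{e:upper}, and the lower bound for $|\xi|\ge1/t$ follows from \eqref{e:lower} for $\nu_0$. For $|\xi|\le1/t$, the contributions of $B_t$ to the old and the new symbol are both comparable to $|\xi|^2t^{2-\sigma}$.

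\begin{lemma}\label{l:approx}
Let $0<s\le\gamma$ and $\alpha\le s^2/3$, and assume $P(N,\alpha)$ for the class $\G'$. Let $J$ be nested of depth $N$, with operators in $\G$ and $[c_a]_{\alpha;B_r}\le1$, where $r\le1$. Let $\norm v_{C^s(\R^n)}\le1$ and $0<h<1$. Then there are $V\in C^{\sigma+\alpha}(\R^n)$ and $c_0\in\R$ such that $w=V-v$ satisfies
\begin{equation}\label{e:resolvent}
JV=h^{-\sigma}w+c_0\ \text{ in }B_r,\qquad\norm w_\infty\le C_1h^s,\qquad[w]_\alpha\le C_1,
\end{equation}
with $C_1$ universal. If in addition $|JV|\le C_2h^s$ in $B_{r/2}$, then
\begin{equation}\label{e:local}
\norm V_{C^{\sigma+\alpha}(B_{r/8})}+h^{-\sigma}[w]_{\alpha;B_{r/8}}\le C(N,\alpha,r,C_2).
\end{equation}
\end{lemma}

\begin{proof}
Extend the coefficients to $\R^n$ by composing with the projection onto $\overline B_r$. Put $c_0=(J0)(0)$ and $\mu=h^{-\sigma}$. Let $J^t$ be obtained by replacing each $\nu$ with $\nu^t$. Then $J^t=L_0+R$, where $L_0$ has measure $\nu_0|_{B_t}$ and $R$ is built from the finite measures $\nu_a|_{B_t^c}$. For $\Theta$ large, $R+\Theta$ is $\Theta$-Lipschitz in the supremum norm. The operator $(\mu+\Theta-L_0)^{-1}$ is convolution with a positive measure of mass $(\mu+\Theta)^{-1}$. Hence
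\[ V\mapsto(\mu+\Theta-L_0)^{-1}(RV+\Theta V+\mu v-c_0) \]
is a contraction on bounded continuous functions, with constant $\Theta/(\mu+\Theta)$.

Comparing its fixed point $V^t$ with translates gives $[V^t]_\alpha\le[v]_\alpha+1/\mu$. For $v_h=\zeta_h*v$, the contraction property gives
\[ \norm{V^t-v_h}_\infty\le\mu^{-1}\norm{J^tv_h-c_0-\mu(v_h-v)}_\infty\le Ch^s. \]
The equation shows that $(-\Delta)^{\sigma/2}V^t\in C^\alpha$, so $V^t\in C^{\sigma+\alpha}(\R^n)$. Proposition \ref{p:apriori}, applied in every unit ball, bounds this norm independently of $t$. In particular $\int_{B_d}|\delta V^t|\dd\nu\to0$ as $d\to0$, uniformly in $t$, $x$ and $\nu$. A locally uniform limit as $t\to0$ then satisfies \eqref{e:resolvent}.

Under the additional hypothesis, $\osc_{B_{r/2}}w\le Ch^{\sigma+s}$, and Lemma \ref{l:holder} applied to $V$ gives $[w]_{s;B_{r/4}}\le C$. By interpolation,
\[ [w]_{\alpha;B_{r/4}}\le Ch^{(\sigma+s)(1-\alpha/s)}\le Ch^\sigma. \]
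So $[JV]_{\alpha;B_{r/4}}\le C$. We subtract $JV$ from the coefficients and apply Proposition \ref{p:apriori}.
\end{proof}

\section{Each $Lu$ is a subsolution where the concave block vanishes}\label{s:sub}

While proving $P(N,\alpha)$ we work under the following hypothesis. The function $u$ is regular, $I_1$ is a concave block with constant coefficients, and
\begin{equation}\label{e:H}
Z_\alpha(u)\le1,\qquad I_1u=\inf_bg_b\ge-\eps\ \text{ in }B_{1/\eps},\qquad\text{where }g_b=L_bu+c_b.
\end{equation}
The number $\eps$ is always chosen last. The centers and scales at which we work range over compact subsets of $\R^n$ and $(0,\infty)$ that are fixed before $\eps$. The corresponding normalized translations and dilations preserve \eqref{e:H}, with $\eps$ replaced by a fixed multiple. We write $o(1)$ for quantities that tend to zero with $\eps$, uniformly in $u$, in the operators and in $\sigma$. In the definition of $L^\sharp$ we take $d=\eps^{\gamma/6}$, so that $\norm{L^\sharp u-Lu}_\infty=o(1)$.

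Since $[g_b]_\alpha\le C_\alpha$, \eqref{e:H} implies
\begin{equation}\label{e:negative}
g_b^-(x)\le C_\alpha\eps^{\gamma/2}\br x^\gamma\quad\text{in }\R^n.
\end{equation}
Together with \eqref{e:mollified}, this gives for small $\eps$
\begin{equation}\label{e:averages}
r^{-n}\int_{B_r(x)}|g_b|\le C\big(|\zeta_r*g_b(z)|+r^\alpha\big)\br{(x-z)/r}^\gamma\quad\text{for all }x\in\R^n.
\end{equation}

\begin{lemma}\label{l:sub}
Let $\nu$ satisfy \eqref{e:upper}. If $g_b(z)\le2\eps$, then
\[ L_bL^\sharp u(z)\ge2\int_{|y|\ge d}|g_b(z+y)|\dd\nu(y)-o(1). \]
Such an index $b$ exists whenever $I_1u(z)\le\eps$.
\end{lemma}

\begin{proof}
The measure $\nu^\sharp$ of $L^\sharp$ is finite, so
\[ L_bL^\sharp u(z)=L^\sharp g_b(z)=2\int(g_b(z+y)-g_b(z))\dd\nu^\sharp. \]
Now use $g_b=|g_b|-2g_b^-$, \eqref{e:negative}, and $\int\br y^\gamma\dd\nu^\sharp\le Cd^{-2}=C\eps^{-\gamma/3}$.
\end{proof}

\section{The case of a single block}

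In this section we assume \eqref{e:H} together with $I_1u\le\eps$ in $B_{1/\eps}$. We keep the positive term in Lemma \ref{l:sub}. At a suitable maximum point it forces $u$ to almost solve a linear equation, so that point values of $Lu$ can be replaced by averages. It is essential that the radius $\rho$ below does not depend on $\alpha$.

\begin{lemma}\label{l:ball}
For each $\eta\in(0,1)$ there is $\rho\in(0,1/4)$, depending only on $\eta$ and the universal parameters, such that the following holds for small $\eps$. Suppose that $L\in\G$, $S\ge1$, and $Lu(x)\le Lu(0)+S\br x^\gamma$ in $\R^n$. Then there are $z\in B_1$ and an index $b$ with
\[ \zeta_\rho*Lu(z)\ge Lu(0)-\eta S,\qquad|\zeta_\rho*g_b(z)|\le\eta. \]
\end{lemma}

The hypothesis always holds with $S=C_\alpha$, so the second conclusion is always available.

\begin{proof}
Let $B$ be the operator with measure $|y|^{-n-\gamma}\chi_{B_1}\dd y$, which satisfies \eqref{e:upper}. For $j\ge0$ we have $|B\Delta_ju|\le C2^{j(\gamma-\sigma)}$. Using \eqref{e:pieces} for $j<0$, we get $|Bu(x)-Bu(0)|\le C_3\br x^\gamma$ with $C_3$ universal. Let $t=\eta/(8C_3)$. Fix a smooth $\psi\ge0$ with $\psi(0)=0$ and $\psi=3\br x^\gamma$ outside $B_1$. The function
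\[ \Psi=S^{-1}(L^\sharp u-Lu(0))+t(B^\sharp u-Bu(0))-\psi \]
is $o(1)$ at the origin and less than $-1$ outside $B_1$. So it has a global maximum at some $z\in B_1$, and $Lu(z)\ge Lu(0)-\eta S/2$.

Choose $b$ with $g_b(z)\le2\eps$. From $L_b\Psi(z)\le0$ and Lemma \ref{l:sub},
\[ \int_{d\le|y|\le1}|g_b(z+y)|\,|y|^{-n-\gamma}\dd y\le C/\eta. \]
Also $g_b=o(1)$ in $B_d(z)$. Therefore, for any fixed $r_*>0$ and small $\eps$,
\[ r^{-n}\int_{B_r(z)}|g_b|\le Cr^\gamma/\eta\qquad\text{for }r_*\le r\le1. \]
For small $\rho$ this gives the second conclusion.

Let $r_*\le r\le1/4$. We apply Lemma \ref{l:linear} at center $z$ and scale $r$, with $g=g_b$, using \eqref{e:averages}. With $T=r^{-\gamma/(n+2\gamma)}$ we obtain
\[ |(\zeta_r-\zeta_{r/2})*Lu(z)|\le\frac C\eta\big(T^n(Tr)^\gamma+T^{-\gamma}\big)\le\frac C\eta r^c. \]
Summing over dyadic $r$ gives $|\zeta_\rho*Lu(z)-Lu(z)|\le C\rho^c/\eta+C_\alpha r_*^\alpha$. We choose first $\rho$ and then $r_*$ so that this is at most $\eta/2$.
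\end{proof}

\begin{lemma}\label{l:max}
The following holds for small $\eps$. If $\zeta*g_b(0)\le A$ for a fixed $A\ge1$, then $|g_b|\le CA\br x^\gamma$ in $\R^n$. For each $\eta'>0$ there is $\eta_0\in(0,1)$, independent of $\alpha$, such that $\zeta*g_b(0)\le\eta_0$ implies $|g_b|\le\eta'$ in $B_1$.
\end{lemma}

\begin{proof}
By \eqref{e:negative}, only upper bounds are needed. Suppose that $S=\sup g_b/\br x^\gamma\ge1$. Since $g_b\le A+C_\alpha\br x^\alpha$, the supremum is attained at a point $x_0$ in a fixed bounded set. Let $R=\br{x_0}$, so that $g_b(x_0+Rx)\le SR^\gamma\br x^\gamma$. Lemma \ref{l:ball} at center $x_0$ and scale $R$, with $\eta=1/2$, gives a point $z\in B_{2R}$ such that
\[ \tfrac12SR^\gamma\le\zeta_{\rho R}*g_b(z)\le CR^{-n}\int_{B_{3R}}|g_b|\le CAR^\gamma. \]
The last step uses \eqref{e:averages}. This proves the first statement.

For the second, we can now apply Lemma \ref{l:ball} at any center $x\in B_1$ with $S=C$. It gives
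\[ g_b(x)\le C\eta+C\rho^{-n}\int_{B_3}|g_b|\le C\eta+C\rho^{-n}\eta_0+o(1). \]
Choose $\eta$ and then $\eta_0$.
\end{proof}

\begin{prop}\label{p:one}
There is a universal $\beta>0$ such that $P(1,\alpha)$ holds for all $\alpha\le\beta$.
\end{prop}

\begin{proof}
Changing the sign of $u$, we may assume that the block is concave. We will choose universal radii $1\le R_0<R_1$, and then $\beta$ so that $R_1^\beta\le2$.

\emph{Step 1.} Suppose that $R^{-\alpha}\zeta_R*g_b(0)\le\eta_0$ for some $b$ and some $R\in[R_0,R_1]$. Lemma \ref{l:max} at scale $R$ gives $|g_b|\le C\br x^\gamma$ in $\R^n$ and $|g_b|\le2\eta'$ in $B_{R_0}$. By Lemma \ref{l:linear},
\[ |\Delta_0u(0)|\le C(R_0^n\eta'+R_0^{-\gamma}). \]
We fix $R_0$ and then $\eta'$ so that this is at most $\theta$. This also fixes $\eta_0$. It remains to find $b$ and $R$.

\emph{Step 2.} By Lemma \ref{l:ball} at scale $R_1$ and \eqref{e:averages}, some $g=g_b$ satisfies $\zeta_{R_1}*g(0)\le C$. By Lemma \ref{l:max}, $|g|\le C\br{x/R_1}^\gamma$. Let $\tau>0$ be small. If $R_1$ is large in terms of $\tau$ and $R_0$, the pigeonhole principle gives $R\in[R_0,\tau R_1]$ with $\sup_{B_{R/\tau}}g\le\sup_{B_R}g+\tau$. We rescale so that $R=1$, and put $M=\sup_{B_{1/\tau}}g$. Then
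\[ |g|\le C\br{\tau x}^\gamma,\qquad0\le M-g\le C\ \text{ in }B_{1/\tau},\qquad\inf_{B_1}(M-g)\le\tau. \]

\emph{Step 3.} We claim that, for any $T\ge1$, we can make $\int_{B_T}(M-g)$ as small as we wish by choosing $\tau$ small, independently of $\alpha$.

The function $f=M-L_b^\sharp u-c_b+C\tau^\gamma\omega$ is nonnegative in $\R^n$. By Lemma \ref{l:sub}, $\Mm f\le C\tau^\gamma$ in $B_{1/\tau}$. Let $s>0$. If $\tau$ is small, Lemma \ref{l:hopf} shows that every ball $B_s(x)$ with $|x|\le1/s$ contains a point where $M-g\le2s$.

Let $\eta>0$, and let $Q\subset[-T,T]^n$ be a cube of side $r$. If $s$ is small in terms of $r,\eta,T$, then $M-g\le\eta$ at a point within distance $r/8$ of the center of $Q$. Apply Lemma \ref{l:ball} at this point and scale $r/8$. Since $(r/8)^\alpha\le2$, it is enough to normalize by a factor $2$, and $S$ is universal. We obtain a ball of radius $3\rho r/8$ inside $Q$ on which the mean of $M-g$ is at most $C\eta$. Hence, if $Q$ is divided into $l^n$ equal cubes, with $l=l(\eta)$ large, the mean is at most $C\eta$ on one of them.

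Start with $[-T,T]^n$ and repeat this on the remaining cubes for $k$ generations. The mean of $M-g$ on $[-T,T]^n$ is then at most $C\eta+C(1-l^{-n})^k$. Choosing $\eta$, $k$, $s$ and $\tau$ in this order proves the claim.

\emph{Step 4.} Lemma \ref{l:ball} gives a universal $\rho$, a point $z\in B_1$ and an index $b'$ with $|\zeta_\rho*g_{b'}(z)|\le\eta_0/2$. Apply Lemma \ref{l:linear} to $g-M$, with $L=L_{b'}$ and $\psi=\zeta-\zeta_\rho(\cdot+z)$. It gives
\[ \zeta*g_{b'}(0)\le\frac{\eta_0}2+C\Big(\int_{B_T}(M-g)+T^{-\gamma}\Big). \]
We choose $T$ and then $\tau$ so that this is at most $\eta_0$. This fixes $R_1$, and Step 1 applies to $b'$.
\end{proof}

\section{Outline of the strategy for several blocks}

We describe the next step informally, for a solution of \eqref{e:main} in the whole space with $Z_\alpha(u)\le1$. If $I_2u\le0$ everywhere, the blocks $I_1$ and $I_3$ can be merged, and the depth goes down. Otherwise, one of the functions $q=L_au+c_a$ in the block $I_2$ is positive somewhere. We have $I_1u\ge0$ everywhere, with equality on $\{q>0\}$. On that set $q$ is a subsolution of the linearization of $I_1$.

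Since $q$ grows at most like $|x|^\alpha$, its supremum $M$ barely changes across most large scales. At such a scale we add a multiple of $1-q/M$ to any test function. This pushes the contact point into $\{q>0\}$, and by Lemma \ref{l:hopf} it costs almost nothing. So $u$ is close to a solution of the concave equation, and it becomes flatter at a universal rate. If $\alpha$ is below that rate, $u$ must be completely flat. The argument needs no estimate of the measure of $\{I_1u>0\}$. It also never looks at the inner blocks, which is why $\alpha$ does not depend on $N$.

\section{Removing one block at a time}

Fix a universal $\beta\le\gamma^2/3$ for which Proposition \ref{p:one} holds in the class $\G'$. We measure the flatness of $u$ at scale $r$ by
\[ E(r)=\inf_{v\text{ regular}}\Big(r^{-\sigma}\norm v_\infty+r^{\beta-\sigma}[v]_\beta+r^\beta\sup_{L\in\G}[L(u-v)]_{\beta;B_r}\Big). \]
If $Z_\alpha(u)\le1$ and $\alpha\le\beta/2$, then
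\begin{equation}\label{e:E}
E(r)\le t^2E(tr)\quad(t\ge1),\qquad E(r)\le Cr^\alpha .
\end{equation}
The first inequality is immediate. For the second, take $v=\sum_{2^j\ge1/r}\Delta_ju$ and use \eqref{e:pieces}.

\begin{lemma}\label{l:improve}
There are universal $\rho,\tau\in(0,1)$ with the following property. Let $I=\min(I_1,I')$ be nested with constant coefficients, where $I_1$ is a concave block. Let $u$ be regular, with $Z_\alpha(u)\le1$ and $|Iu|\le\eps$ in $B_{1/\eps}$. Let $q=Lu+c'$, with $L\in\G$ and $c'$ constant, and suppose that
\[ q\le I'u\ \text{ and }\ q\le M\br x^\tau\ \text{ in }\R^n,\qquad q(x_0)\ge(1-\tau)M\ \text{ for some }x_0\in B_\rho. \]
If $\eps$ is small in terms of $\alpha$ and of positive lower bounds for $M$ and $E(1)$, then $E(\rho)\le\frac12\rho^{\beta/2}E(1)$.
\end{lemma}

\begin{proof}
Note that \eqref{e:H} holds. For $\tau\le\gamma$ and a suitable universal $C$, the function
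\[ f=1-(L^\sharp u+c')/M+C\tau\omega \]
is nonnegative in $\R^n$, and $f(x_0)\le C\tau$. If $f(z)\le1/2$, then $I'u(z)\ge q(z)>\eps$, and so $I_1u(z)\le\eps$. By Lemma \ref{l:sub}, for $z$ in any fixed ball,
\begin{equation}\label{e:f}
f(z)\le\tfrac12\quad\Longrightarrow\quad g_b(z)\le2\eps\ \text{ and }\ L_bf(z)\le C\tau\ \text{ for some }b.
\end{equation}

Take $v_0$ that realizes $E(1)$ up to a factor $2$. In $B_1$ it solves, with error $\eps$, a nested equation with coefficients $c_a+L_a(u-v_0)$. By Lemma \ref{l:holder}, $[v_0]_{\gamma;B_{1/2}}\le CE(1)$. Cut $v_0$ off between $B_{1/3}$ and $B_{1/2}$ and use \eqref{e:tail}. We obtain a regular $v$ and a number $D=CE(1)$ such that
\[ \norm v_{C^\gamma(\R^n)}\le1,\qquad\sup_{L'\in\G}[L'(u-Dv)]_{\beta;B_{1/4}}\le D. \]
The concave block $J\varphi=D^{-1}I_1(u-Dv+D\varphi)$ satisfies $Jv=I_1u/D$. Let $h\in(0,1)$, and let $V$ and $w=V-v$ be given by Lemma \ref{l:approx}, with exponents $\gamma$ and $\beta$ and with $r=1/4$. We claim that $|JV|\le Ch^\gamma$ in $B_{1/8}$ if $\tau$ is small in terms of $h$.

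Let $0\le\psi\le1$ be smooth, equal to $0$ in $B_{1/6}$ and to $1$ outside $B_{1/4}$. Put $K=8C_1h^\gamma$. The function $w+K\psi$ has a global minimum at some $z\in B_{1/4}$. There $JV\ge Jv+\Mm w\ge-Ch^\gamma$. Since $w\ge w(z)$ in $B_{1/6}$, \eqref{e:resolvent} gives $JV\ge-Ch^\gamma$ in $B_{1/6}$.

For the upper bound consider $w-K(\psi+f)$. Comparing with its value at $x_0$, we see that it has a global maximum at a point $z$ where $\psi+f\le1/4+C\tau\le1/2$. Thus $z\in B_{1/4}$, and with $b$ as in \eqref{e:f},
\[ JV(z)\le g_b(z)/D+L_bw(z)\le o(1)+KL_b(\psi+f)(z)\le Ch^\gamma. \]
By \eqref{e:resolvent} and the choice of $z$,
\[ w+h^\sigma c_0\le Ch^{\sigma+\gamma}+Kf\quad\text{in }B_{1/6}. \]
Let $s>0$ be small. If $\tau$ is small in terms of $s$, then by \eqref{e:f} and Lemma \ref{l:hopf} every point of $B_{1/8}$ is within distance $s$ of $\{f<s\}$. Since $[w]_\beta\le C_1$, we get $w+h^\sigma c_0\le Ch^{\sigma+\gamma}+Cs^\beta$ in $B_{1/8}$. Taking $s^\beta\le h^3$ proves the claim.

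Now \eqref{e:local} holds in $B_{1/32}$, with exponent $\beta$ and a universal constant. Let $\eta$ be a cutoff supported in $B_{1/32}$ and equal to $1$ on $B_{1/64}$. We test $E(\rho)$ with $-D\eta w$, whose $C^\beta$ norm is at most $CDh^\gamma$. Since
\[ u+D\eta w=(u-Dv)+D\eta V+D(1-\eta)v, \]
Lemma \ref{l:LP} and \eqref{e:tail} give
\[ E(\rho)\le C(\rho^{-2}h^\gamma+\rho^\beta)E(1)\quad\text{for }\rho\le1/128. \]
We choose $\rho$, $h$, $s$ and $\tau$ in this order.
\end{proof}

\begin{prop}\label{p:all}
There is a universal $\bar\alpha>0$ such that $P(N,\alpha)$ holds for all $N$ and all $\alpha\le\bar\alpha$.
\end{prop}

\begin{proof}
With $\rho$ and $\tau$ from Lemma \ref{l:improve}, fix $\kappa$ so large that $3/\kappa\le\tau$ and $\rho^{6/\kappa}>1-\tau$. Put $\bar\alpha=\beta/(4\kappa+4)$. We argue by induction on $N$, starting from Proposition \ref{p:one}. In this proof $C$ and $c$ may depend on $N$ and $\alpha$.

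After merging adjacent blocks of the same type, and changing the sign of $u$ if necessary, we may assume that $I=\min(I_1,\max(I_2,G))$. Here $I_1$ is concave, $I_2$ is convex, and $G$ has depth $N-2$ and begins with a concave block. If $N=2$ we read $G=-\infty$. The operator
\[ \max(I_2,I)=\max(I_2,\min(I_1,G)) \]
is nested of depth $N-1$. Let $\eps'$ be the constant in $P(N-1,\alpha)$, and let $\eps\le\eps'$. Suppose that $|\Delta_0u(0)|>\theta$. By the induction hypothesis we cannot have $I_2u\le\eps'$ throughout $B_{1/\eps'}$. Hence there is $q=L_au+c_a\le I_2u$ such that $M(R):=\sup_{B_R}q\ge\eps'$ for $R\ge1/\eps'$.

Next we bound $E$ from below. Lemma \ref{l:linear}, applied to $g=q-q(0)$, gives $T\le C$ such that $\osc_{B_T}q\ge c$. Let $R_0=\max(1/\eps',T+4)$. For $0<t<1$, comparing $q$ with $\zeta_t*q$ and using the definition of $E$, we find
\[ \osc_{B_T}q\le Ct^\alpha+Ct^{-2}E(R_0). \]
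Therefore $E(R_0)\ge c$.

Since $[q]_\alpha\le C$, we have $M(R)/M(R_0)\le CR^\alpha$ for $R\ge R_0$. By \eqref{e:E},
\[ \Theta(R):=R^{-\beta/2}\Big(\frac{M(R)}{M(R_0)}\Big)^\kappa E(R)\le CR^{-\beta/4},\qquad\Theta(R_0)\ge c. \]
So $\Theta$ attains its maximum over $\{\rho^{-k}R_0:k\ge0\}$ at some $R\le C$. Maximality, the monotonicity of $M$ and \eqref{e:E} give
\begin{equation}\label{e:good}
E(R/\rho)\le\rho^{-\beta/2}E(R),\qquad M(\rho^{-k}R)\le\rho^{-3k/\kappa}M(R)\quad(k\ge0).
\end{equation}
In particular $q(Rx/\rho)\le\rho^{-6/\kappa}M(R)\br x^{3/\kappa}$. Also $M(R)\ge\eps'$ and $E(R/\rho)\ge c$. For small $\eps$, Lemma \ref{l:improve} therefore applies at scale $R/\rho$, and gives $E(R)\le\frac12\rho^{\beta/2}E(R/\rho)$. This contradicts \eqref{e:good}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
Let $\bar\alpha$ be given by Proposition \ref{p:all} for the class $\G'$. Constants may now depend on $N$ and $\alpha$. Assume that $\norm u_{C^\alpha(\R^n)}+C_0\le1$. By mollification, any regular function that touches $u$ globally may be used as a test function.

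Apply Lemma \ref{l:approx} with $J=I$, $v=u$, $r=1$, $s=\alpha$, and with exponent $\alpha^2/3$. Let $0\le\psi\le1$ be smooth, equal to $0$ in $B_{1/2}$ and to $1$ outside $B_{3/4}$. The function $w-3C_1h^s\psi$ has a global maximum at some $z\in B_{3/4}$. There $V-3C_1h^s\psi$ touches $u$ from below, up to a constant, so $IV(z)\le Ch^s$. Since $w\le w(z)$ in $B_{1/2}$, \eqref{e:resolvent} gives $IV\le Ch^s$ in $B_{1/2}$. The lower bound is symmetric. Hence \eqref{e:local} holds, and letting $h\to0$ bounds $u$ in $C^{\sigma+\alpha^2/3}(B_{1/8})$. By covering, $\norm u_{C^\gamma(B_{7/8})}\le C$.

Now cut $u$ off between $B_{3/4}$ and $B_{7/8}$. The new function is bounded in $C^\gamma(\R^n)$. By \eqref{e:tail}, it solves in $B_{2/3}$ a nested equation whose coefficients have bounded $C^\alpha$ seminorms. Since $\alpha\le\gamma^2/3$, we can repeat the argument with $s=\gamma$ and exponent $\alpha$. This proves \eqref{e:estimate}.

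Finally, let the kernels be in $\LI_1$, and let $\norm u_\infty+C_0\le1$. Touching $u$ with $\pm3\psi$ plus a constant shows that $|I0|\le C$ in $B_1$. So $\sup_{L\in\LI_0}Lu\ge-C$ and $\inf_{L\in\LI_0}Lu\le C$ there. For bounded functions satisfying these inequalities, \cite[Theorem 12.1]{CS1} gives an interior H\"older estimate with universal exponent and constant. After decreasing $\bar\alpha$, we have $\norm u_{C^\alpha(B_{7/8})}\le C$. We cut $u$ off as before. By the bound on $\nabla K$, this changes the coefficients by uniformly Lipschitz functions in $B_{2/3}$, and the first part applies.
\end{proof}

\section{All other formulas have singular solutions}\label{s:examples}

Fix $\sigma\in(1,2)$. We construct a function of one variable that solves one convex equation to the right of the origin and another to the left. Let $\phi:\R\to[-1,A]$ be smooth and $2$-periodic, with $\phi(0)=A>1$ and $\phi=-1$ on $[1/4,7/4]$. For $T\ge2$ and $1<p\le\sigma$, define $u(0)=0$ and
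\[ u(x)=x^p\phi(1+\log_Tx),\qquad u(-x)=x^p\phi(\log_Tx)\qquad(x>0). \]
Then $u(-Tx)=T^pu(x)$, and $|u^{(k)}(x)|\le C_k|x|^{p-k}$ uniformly in $T$ and $p$. Constants in this section are no longer universal.

A bounded continuous function $H$ on $[0,\infty)$ is \emph{exposed} at $x>0$ if it is $C^2$ near $x$, satisfies $H'(x)>0>H''(x)$, and lies strictly below its tangent at $x$ at all other points. This property survives perturbations that are small uniformly on $[0,\infty)$ and in $C^2$ near $x$.

\begin{lemma}\label{l:exposed}
There are $A$ and $T$ such that, for all $p$ close to $\sigma$:
\begin{enumerate}
\item[(i)] $\delta u(z,1)\le\delta u(0,1)-\min(z,1)$ for all $z\ge0$;
\item[(ii)] for every $x>0$ there is a positive $y\ne x$ such that $\delta u(\cdot,y)$ is exposed at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove that both statements eventually hold along a subsequence of any sequence with $T\to\infty$, $p\to\sigma$ and $x$ arbitrary. Along a subsequence, $x^{-p}u(x\,\cdot)$ converges in $C^1_{loc}(\R)$ and in $C^2_{loc}(\R\setminus\{0\})$ to a function $U=az_+^\sigma+bz_-^\sigma$. Second differences with a fixed step converge uniformly, since they decay like $z^{p-2}$. For $z\ge0$,
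\[ H(z):=\delta U(z,1)=aQ(z)+b(1-z)_+^\sigma,\qquad Q(z)=(z+1)^\sigma+(z-1)_+^\sigma-2z^\sigma, \]
and $Q$ is bounded and Lipschitz.

For $x=1$ we have $(a,b)=(-1,A)$. If $A$ is large, then $H(z)\le H(0)-2\min(z,1)$, and (i) follows. In (ii), self-similarity leaves two cases.

Suppose that $1/4\le\log_Tx\le7/4$, so that $b=-1$ and $a\ge-1$. Either $H'(0)=\sigma(a+1)>0$, or $H(0)=-2<0=H(\infty)$. Thus for small $s>0$ the maximum of $H(z)-sz$ over $[0,\infty)$ is attained only at positive points. For almost every $s$ the maximum point $z_0$ is unique, because the maximum value is convex in $s$. We may also assume that $s\ne H'(1)$ and, by Sard's theorem, that $s$ is a regular value of $H'$ on $(0,\infty)\setminus\{1\}$. Then $H$ is exposed at $z_0\ne1$. By homogeneity and stability, $y=x/z_0$ works.

Suppose that $|\log_Tx|\le1/4$. Take $y=T^{-1/2}$, so that $y/x\to0$. We have $u(z)=-z^p$ on $[T^{-3/4},T^{3/4}]$, and $y^{-p}u(y\,\cdot)\to-|z|^\sigma$. Therefore
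\[ \tilde H(z):=x^{2-p}y^{-2}\delta u(xz,y)\le-c\max(z,y/x)^{p-2}\qquad\text{for }0\le z\le1. \]
Also $\tilde H\to-\sigma(\sigma-1)z^{\sigma-2}$ in $C^2_{loc}(0,\infty)$, and uniformly away from $0$. The limit is increasing and strictly concave. Hence $\tilde H$ is eventually exposed at $1$.
\end{proof}

We fix $A$ and $T$. Write $\delta u(0,y)=|y|^pe(y)$. The function $e$ does not depend on $p$, satisfies $e(Ty)=e(y)$, and takes both signs. Choose smooth positive even functions $k_\pm$ on $\R\setminus\{0\}$ with $k_\pm(Ty)=k_\pm(y)$ and $\pm\int_1^Tek_\pm\dd y/y>0$. Let $L_\pm$ have kernel $k_\pm(y)|y|^{-1-\sigma}$.

We have $|\delta u(z,y)|\le Cy^2|z|^{p-2}$ for $0<y<|z|$, and $|\delta u(z,y)-\delta u(0,y)|\le C|z|y^{p-1}$ for $y>|z|$. Thus, uniformly as $p\uparrow\sigma$,
\[ L_\pm u(z)=\frac2{1-T^{p-\sigma}}\int_{|z|}^{T|z|}ek_\pm\,y^{p-\sigma-1}\dd y+O(|z|^{p-\sigma}). \]
We fix $p<\sigma$ so close to $\sigma$ that Lemma \ref{l:exposed} holds and $\pm L_\pm u\ge|z|^{p-\sigma}$. These two functions are self-similar and smooth away from $0$.

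For $0\le k\in C_c^\infty(0,\infty)$, put $\mathcal A_ku=\int_0^\infty\delta u(\cdot,y)k(y)\dd y$. By (i), a suitable $k_0$ concentrated near $1$ gives a function $G=\mathcal A_{k_0}u-\mathcal A_{k_0}u(0)$ with
\[ G'(0)=-1,\qquad G(z)\le-c\min(z,1)\quad\text{for }z\ge0. \]

\begin{lemma}\label{l:support}
There is a bounded family $\mathcal K\subset C_c^\infty(0,\infty)$ of nonnegative functions with the following property. If $1\le|x|\le T^2$ and $\norm f_{C^2(\R)}\le1$, then for some $k\in\mathcal K$ the function $F=L_-u+f+\mathcal A_ku$ satisfies $F(x)\ge\sup_{(0,\infty)}F$.
\end{lemma}

\begin{proof}
By compactness it is enough to treat $x$ near a given $x_0\ne0$. For $R=T^{2j}$, the function $G_R=RG(\cdot/R)$ has the form $\mathcal A_ku$ plus a constant. It satisfies $G_R\le-c\min(z,R)$ on $[0,\infty)$. As $R\to\infty$, $G_R\to-z$ locally uniformly. The convergence also holds in $C^2_{loc}(\R\setminus\{0\})$, because $|G''(z)|\le C|z|^{p-2}$ near $0$ and $p>1$.

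If $x_0<0$, fix $R$ with $G_R(x_0)>0$. Since $L_-u\le0$, a large multiple of $G_R$ works.

If $x_0>0$, then by (ii) some $H=\mathcal A_ku$ is exposed at $x_0$. Consider
\[ F=L_-u+f+\Theta(H+tG_R), \]
with $t$ chosen so that $F'(x)=0$. If $R$ and $\Theta$ are large and $x$ is close to $x_0$, then $t$ is close to $H'(x_0)>0$. Moreover $F/\Theta$ is close to $H-H'(x_0)z$ in $C^2$ on a fixed interval around $x_0$, where it is concave. On the rest of $(0,\infty)$ we have $F<F(x_0)$, because $H$ is bounded and exposed, $L_-u\le0$, and $G_R$ has the properties above. Hence $F$ attains its maximum over $(0,\infty)$ at $x$.
\end{proof}

\begin{lemma}\label{l:boolean}
If a formula $\Phi$ is not nested, one can fix all but two of its variables at $0$ or $1$ so that, on $\{0,1\}^2$, it becomes $\min(X_i,X_{i'})$ or $\max(Y_j,Y_{j'})$.
\end{lemma}

\begin{proof}
A formula commutes with nondecreasing maps, so it is determined by its values at $0$ and $1$. Write $\wedge$ and $\vee$ for $\min$ and $\max$, and suppose that neither restriction occurs. A minimal true set with two or more elements produces a restriction that is a minimum of two variables. So for fixed $Y$, the function $\Phi$ is constant or a maximum of $X$'s. Dually, for fixed $X$, it is constant or a minimum of $Y$'s.

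The first fact gives $\Phi=\Phi_0\vee\bigvee_{i=1}^k(X_i\wedge\Phi_i)$, where $\Phi_0=\Phi(0,Y)$ and $\Phi_i=\Phi(e_i,Y)\ge\Phi_0$. By the second fact, each of $\Phi_0$, $\Phi_i$ and $\Phi_i\vee\Phi_{i'}=\Phi(e_i+e_{i'},Y)$ has at most one minimal true set. This forces $\Phi_i$ and $\Phi_{i'}$ to be comparable. After relabeling, $\Phi_1\ge\dots\ge\Phi_k\ge\Phi_0$, and
\[ \Phi=\Phi_1\wedge(X_1\vee(\Phi_2\wedge(X_2\vee\dots\vee(\Phi_k\wedge(X_k\vee\Phi_0))\dots))). \]
Removing the constant terms shows that $\Phi$ is nested.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:sharp}}]
We work first with $n=1$, on a small interval $(-r_0,r_0)$ that can afterwards be dilated to $B_1$. Let $v=\chi u$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-2,2]$. On $[-1,1]$ we have $L_\pm v=L_\pm u+f_\pm$ for some $f_\pm\in C_c^\infty(\R)$. In particular $\pm L_\pm v>0$ near $0$. Since $\delta v(0,y)=|y|^pe(y)$ for small $y$, the function $v$ is not $C^\sigma$ near $0$, and no $C^2$ function touches it at $0$ from either side.

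(a) For $0<|x|<r_0$, choose $r=T^{-2j}$ with $1\le|x|/r\le T^2$. If $r_0$ is small, Lemma \ref{l:support} applies at $x/r$ with $f=r^{\sigma-p}f_-(r\,\cdot)$. Put $k^r=r^{-1-\sigma}k(\cdot/r)$ and $L^x=L_-+\mathcal A_{k^r}$. These operators lie in $\LI_2$, with constants independent of $x$. Since $L^xv(rz)=r^{p-\sigma}F(z)$ for $0<|rz|<r_0$, we get
\[ L^xv(x)\ge\sup_{(0,r_0)}L^xv=:-c_x. \]
We have $c_x\le-L^xv(r_0/2)\le C$, so $I_1=\sup_x(L^x+c_x)$ is a convex block. It satisfies $I_1v=0$ on $(0,r_0)$ and $I_1v\ge0$ on $(-r_0,0)$. The identity $u(-Tx)=T^pu(x)$ lets us repeat the construction with the two sides exchanged, which gives a convex block $I_2$. Thus $\min(I_1v,I_2v)=0$ pointwise away from $0$, and in the viscosity sense on $(-r_0,r_0)$.

Now suppose that $\Phi$ restricts to $\min(X_i,X_{i'})$, as in Lemma \ref{l:boolean}. Substitute $I_1$ and $I_2$ for these two variables, $L_+$ for the variables fixed at $1$, and $L_-$ for those fixed at $0$. Since $\Phi$ commutes with the sign function, $v$ solves the resulting equation. The other case is the same, with $-v$ in place of $v$.

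(b) Let $v_t=\zeta_t*v$ with $t$ small, and decrease $r_0$ if necessary. On $[-r_0,r_0]$ we have $\pm L_\pm v_t\ge0$ and $|(L_\pm v_t)^{(l)}(z)|\le C(|z|+t)^{p-\sigma-l}$ for $l=0,1$. Let $|z|\le|x|\le r_0$ and $s=|x|+t$. Using the derivative bound if $|z-x|\le s/2$, and the sign otherwise, we obtain
\[ \pm\big(L_\pm v_t(z)-L_\pm v_t(x)\big)\ge-Cs^{p-\sigma-1}|z-x|. \]
For $r=T^{-j}$, the function $\mathcal A_{k_0^r}u$ equals $r^{p-\sigma}G((-T)^jz)$ plus a constant. Take $r$ comparable to a large multiple of $s$. Then $\mathcal A_{k_0^r}v_t$ has slope of size at least $cs^{p-\sigma-1}$ on $[-s,s]$, with a sign that we select through the parity of $j$. Add a bounded multiple of this operator, and a constant, to $L_\pm$. We obtain affine operators $P_x^\pm$, with kernels in a fixed class $\LI_2$, such that
\[ P_x^-v_t\le0\le P_x^+v_t\ \text{ on }[-|x|,|x|],\qquad P_x^\pm v_t(x)=0. \]
Let $x_1,\dots,x_m$ be a grid in $[-r_0,r_0]$ that contains the endpoints, ordered by decreasing absolute value. Put
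\[ J=\min\big(P_{x_1}^+,\max\big(P_{x_1}^-,\min(P_{x_2}^+,\dots,\min(P_{x_m}^+,P_{x_m}^-)\dots)\big)\big). \]
Given $z$, let $x_k$ be a nearest grid point with $|x_k|\ge|z|$. The part of $Jv_t(z)$ that begins with $P_{x_k}^+$ lies between $P_{x_k}^-v_t(z)$ and $P_{x_k}^+v_t(z)$. The outer blocks can only move this value towards $0$. So $Jv_t\to0$ uniformly as the grid is refined, while its Lipschitz constant is bounded in terms of $t$. Hence $[Jv_t]_{\alpha;(-r_0,r_0)}\to0$.

Subtract $Jv_t$ from the coefficients of $J$. If \eqref{e:estimate} held uniformly in $N$, then $v_t$ would be bounded in $C^{\sigma+\alpha}$ near $0$, uniformly in $t$. This is impossible, since $v$ is not $C^\sigma$ there.

For $n>1$ we regard all these functions as functions of $x_1$. On such functions, a one-dimensional kernel $k(y_1)|y_1|^{-1-\sigma}$ acts in the same way as
\[ K(y)=\big(\lambda'+(k(y_1)-c_n\lambda')\,\vartheta(y'/|y_1|)\big)|y|^{-n-\sigma},\qquad y=(y_1,y'). \]
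Here $c_n=\int_{\R^{n-1}}(1+|w|^2)^{-(n+\sigma)/2}\dd w$ and $0<c_n\lambda'\le\inf k$. The function $\vartheta\in C_c^\infty(\R^{n-1})$ is even and nonnegative, with integral one against the same weight. These kernels lie in a fixed class $\LI_2$.
\end{proof}

\begin{remark}
The blocks in Theorem \ref{t:sharp}(a) contain infinitely many operators. The theorem does not decide what happens for a formula that is not nested when all its variables are required to be linear operators. We also make no claim about the best value of $\bar\alpha$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CC} X. Cabr\'e and L. Caffarelli, Interior $C^{2,\alpha}$ regularity theory for a class of nonconvex fully nonlinear elliptic equations, \emph{J. Math. Pures Appl.} 82 (2003), 573--612.
\bibitem{CS1} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009), 597--638.
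\bibitem{CS3} L. Caffarelli and L. Silvestre, The Evans--Krylov theorem for nonlocal fully nonlinear equations, \emph{Ann. of Math.} 174 (2011), 1163--1187.
\bibitem{CY} L. Caffarelli and Y. Yuan, A priori estimates for solutions of fully nonlinear equations with convex level set, \emph{Indiana Univ. Math. J.} 49 (2000), 681--695.
\bibitem{Co} T. C. Collins, $C^{2,\alpha}$ estimates for nonlinear elliptic equations of twisted type, arXiv:1501.06455.
\bibitem{DZ} H. Dong and H. Zhang, On Schauder estimates for a class of nonlocal fully nonlinear parabolic equations, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
\bibitem{E} L. C. Evans, Classical solutions of fully nonlinear, convex, second-order elliptic equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 333--363.
\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.
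\bibitem{JXu} Y. Jiang and L. Xu, A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator, arXiv:2610.16162.
\bibitem{JX} T. Jin and J. Xiong, Schauder estimates for nonlocal fully nonlinear equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1375--1407.
\bibitem{K} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 487--523.
\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, Nonclassical solutions of fully nonlinear elliptic equations, \emph{Geom. Funct. Anal.} 17 (2007), 1283--1296.
\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre and M. Weidner, Semiconvexity estimates for nonlinear integro-differential equations, arXiv:2306.16751.
\bibitem{S} J. Serra, $C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 3571--3601.
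\end{thebibliography}
\end{document}
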